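\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{example}{\par\medskip\noindent\textbf{Example.}\ }{\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Bayesian Agreement with Fewer than $1/\eps^2$ Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
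Two Bayesian agents with a common prior and private signals exchange messages until their expectations of a bounded quantity are, with constant probability, within $\eps$ of each other. Aaronson (2005) proved that $O(1/\eps^2)$ bits suffice, and asked whether some instance forces every protocol to use $\Omega(1/\eps^2)$ bits, or even $\Omega(1/\eps)$ bits. We answer the first question in the negative: $O(\eps^{-2}\log\log(1/\eps)/\log^2(1/\eps))$ bits suffice for every prior. We also prove that, if the signals have mutual information $I$, then $O(((1+I)/\eps)^{2/3}\log(1/\eps))$ bits suffice. This answers the second question in the negative for independent signals, and for signals that are independent given one of $k$ hidden environments, even with $k=\exp(\eps^{-c})$ and $c<1/2$. The analysis bounds the number of informative steps, as is done for multi-environment MDPs. A topological argument shows that the remaining steps have a good chance of producing agreement. The $\Omega(1/\eps)$ question remains open for strongly correlated signals.
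\end{abstract}

\section{Introduction}

Agreement protocols, first studied by Geanakoplos and Polemarchakis~\cite{GP82}, are the dynamic counterpart of Aumann's theorem~\cite{Aum76} that Bayesians with a common prior cannot agree to disagree. Formally, Alice observes a signal $X$, Bob observes a signal $Y$, and both estimate a quantity $f(X,Y)\in[0,1]$ by its conditional expectation. Each message changes these estimates, and the goal is to bring them within $\eps$ of each other. The agents need not learn $f$, so agreement can be much cheaper than computation.

Aaronson~\cite{Aar05} made this precise. A discretized version of the \emph{standard protocol}, in which the agents take turns announcing their estimates, reaches agreement with probability $1-\delta$ after $O(1/(\delta\eps^2))$ bits, whatever the size of the signals. He also gave an instance with independent signals on which the standard protocol needs $1/\eps^2$ messages, up to a logarithmic factor. For arbitrary protocols his lower bound is only $\Omega(\log(1/\eps))$. He asked whether some instance requires $\Omega(1/\eps)$, or $\Omega(1/\eps^2)$, bits under every protocol.

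\paragraph{\textbf{Informative and uninformative steps.}}
Our treatment of hidden environments draws on the analysis of multi-environment MDPs by Bordais and Raskin~\cite{BR26}. There, an environment is drawn once and stays hidden. Each step that distinguishes environments makes the log-likelihood ratios drift, so only a bounded number of such steps matter. Between them, the model behaves as if there were a single environment.

A similar dichotomy arises in a conversation. Suppose that the signals are independent given a hidden environment. A message of Alice that changes the law of Bob's signal carries information about the environment, whose entropy pays for only a bounded number of such messages. A message that moves the public expectation of $f$ spends a second budget, its variance. The new point concerns steps that spend neither budget. We show that they can be chosen to end the conversation with noticeable probability.

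\medskip
\textbf{Contributions.} The failure probability $\delta$ is fixed in the bounds below. Protocols may use private coins, and we count communication only, not computation.
\begin{enumerate}
\item \textbf{A polynomial improvement under bounded correlation.}
If the signals have mutual information $I$, then $O(((1+I)/\eps)^{2/3}\log(1/\eps))$ bits suffice (Theorem~\ref{thm:info}). The bound is $o(1/\eps)$ when $I\le\eps^{-c}$ with $c<1/2$, and it is polynomially below $1/\eps^2$ when $c<2$. It applies with $I=0$ to independent signals, and with $I\le\ln k$ to priors with $k$ environments (Corollary~\ref{cor:env}).

\item \textbf{The bound $1/\eps^2$ is not optimal.}
For every prior, $O(\eps^{-2}\log\log(1/\eps)/\log^2(1/\eps))$ bits suffice (Theorem~\ref{thm:all}). Hence no family of instances requires $\Omega(1/\eps^2)$ bits (Corollary~\ref{cor:main}).
\end{enumerate}
We do not determine the exact complexity of agreement. In particular, we neither improve the logarithmic lower bound nor rule out $\Omega(1/\eps)$ for priors of large mutual information.

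\paragraph{\textbf{Related work.}}
Frongillo, Neyman and Waggoner~\cite{FNW23} and Kong and Schoenebeck~\cite{KS23} give conditions on the signals under which agreement implies accuracy. Collina, Goel, Gupta and Roth~\cite{CGGR25} replace Bayesian rationality by tractable calibration conditions. To our knowledge, $O(1/\eps^2)$ has remained the best bound for general $f$, even for independent signals.

Several of our tools are borrowed. The variance budget is Aaronson's. Monotonicity of belief entropy in multi-environment MDPs goes back to~\cite{CCKNR20}, and monotonicity of mutual information under public discussion is classical~\cite{AC93}. Lemma~\ref{lem:cross} is a variant of the selection of critical values for generating functions quadratic at infinity~\cite{Cha91,Vit92}. We prove it by a continuation argument in the style of Conley~\cite{Con78}. From~\cite{BR26} we take the idea of bounding the number of steps that are informative about a hidden environment, but none of its theorems is needed.

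\section{Definitions}\label{sec:def}

\paragraph{Priors and estimates.}
Fix finite sets $\X,\Y$ and a function $f\colon\X\times\Y\to[0,1]$. A \emph{prior} $\mu$ is a law for $(X,Y)\in\X\times\Y$. Signals of marginal probability zero are ignored. The formulation of~\cite{Aar05}, with two partitions of a finite state space, reduces to this one: the signals are the cells, and $f$ is replaced by its conditional mean. We let
\[
m(\mu):=\E_\mu f,\qquad a_\mu(x):=\E_\mu[f\mid X=x],\qquad b_\mu(y):=\E_\mu[f\mid Y=y],
\]
and we define the \emph{disagreement} of $\mu$ by
\[
D(\mu):=\E_\mu|a_\mu(X)-m(\mu)|+\E_\mu|b_\mu(Y)-m(\mu)|.
\]
We write $U(\mu):=m(\mu)(1-m(\mu))\le 1/4$, and $I(\mu)$ for the mutual information of $X$ and $Y$. Mutual information and relative entropy $\KL$ are measured in nats.

\paragraph{Reweighting.}
Consider $p\colon\X\to\R_{\ge0}$ and $q\colon\Y\to\R_{\ge0}$ with $Z:=\E_\mu[p(X)q(Y)]>0$. We let $\mu^{p,q}(x,y):=p(x)q(y)\mu(x,y)/Z$, and we omit the arguments $X,Y$ inside expectations. For $c\in\R$, put $\xi:=\E_\mu[q(f-c)\mid X]$ and $\zeta:=\E_\mu[p(f-c)\mid Y]$. For $\nu=\mu^{p,q}$, Bayes' rule gives
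\begin{equation}\label{eq:bayes}
\E_\nu|a_\nu-c|=\frac{\E_\mu[p|\xi|]}{Z},\qquad
\E_\nu|b_\nu-c|=\frac{\E_\mu[q|\zeta|]}{Z},\qquad
m(\nu)-c=\frac{\E_\mu[p\xi]}{Z}=\frac{\E_\mu[q\zeta]}{Z}.
\end{equation}

\paragraph{Protocols and agreement.}
In a \emph{protocol}, the transcript so far determines who sends the next bit, or whether the agents stop. Each bit depends on the transcript and on the signal and private coins of the sender. The probability of a transcript given $(x,y)$ factorizes as $p(x)q(y)$. Thus the \emph{posterior} after this transcript is $\nu=\mu^{p,q}$, and the estimates of the agents are $a_\nu(X)$ and $b_\nu(Y)$.

A protocol achieves \emph{$(\eps,\delta)$-agreement} if the final estimates differ by more than $\eps$ with probability at most $\delta$. It \emph{$\eta$-settles} $\mu$ if it stops almost surely and every final posterior satisfies $D(\nu)\le\eta$.

\begin{lemma}\label{lem:cut}
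If a protocol of expected length $C$ $\eta$-settles $\mu$, and $\eta\le\eps\delta/2$, then a protocol of worst-case length at most $2C/\delta$ achieves $(\eps,\delta)$-agreement.
\end{lemma}
\begin{proof}
Cut the protocol after $\lfloor 2C/\delta\rfloor$ bits. By Markov's inequality, it is interrupted with probability at most $\delta/2$. Otherwise, the final posterior has $\E_\nu|a_\nu-b_\nu|\le\eta$, so the estimates differ by more than $\eps$ with conditional probability at most $\delta/2$.
\end{proof}

\begin{example}
Let $X,Y$ be independent fair signs and $f=\frac12+\frac18X(1+2Y)$. Alice's estimate is $\frac12+\frac18X$ and Bob's is $\frac12$, so $D=\frac18$. If Alice announces her estimate, the disagreement rises to $\frac14$. Suppose instead that Bob says ``yes'' with probability $1$ when $Y=-1$, and with probability $\frac13$ when $Y=1$. After a ``yes'', the mean of $Y$ is $-\frac12$, and both estimates equal $\frac12$. A single noisy bit thus produces exact agreement with probability $\frac23$, although neither agent learns $f$. Our protocols search for such messages.
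\end{example}

\section{Agreement with bounded correlation}\label{sec:info}
We first describe the two budgets, then the choice of messages, and finally the protocol.

\subsection{Counting informative steps}

\begin{lemma}[Proof~\ref{app:budget}]\label{lem:budget}
Let $\nu$ be the random posterior after a protocol of bounded length run on $\mu$. Then
\[
\E\,U(\nu)=U(\mu)-\E\,(m(\nu)-m(\mu))^2\qquad\text{and}\qquad \E\,I(\nu)\le I(\mu).
\]
If the first bit is sent by Alice, and one of its values has probability $\alpha$ and posterior $\mu'$, then $\E\,I(\nu)\le I(\mu)-\alpha\,\KL(\mu'_Y\|\mu_Y)$. Moreover, for all priors $\mu,\mu'$ and all $q\colon\Y\to[0,1]$,
\begin{equation}\label{eq:kl}
\E_{\mu'}q\le\tfrac12\E_\mu q\quad\Longrightarrow\quad\KL(\mu'_Y\|\mu_Y)\ge\tfrac17\E_\mu q .
\end{equation}
\end{lemma}

Our protocols consist of \emph{rounds}. Each round is chosen as a function of the current posterior, and its transcript tells the agents whether to stop.

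\begin{lemma}\label{lem:potential}
Let $\Psi\ge0$ be a function on priors. Suppose that the round played at $\nu$ has at most $k(\nu)\ge1$ bits, and that the resulting posterior $\nu'$ satisfies
$\E[\Psi(\nu')\ind_{\mathrm{continue}}]\le\Psi(\nu)-k(\nu)$.
Then the expected length of the protocol started at $\mu$ is at most $\Psi(\mu)$.
\end{lemma}
\begin{proof}
Summing the hypothesis over the first $n$ rounds bounds their expected total length by $\Psi(\mu)$. Let $n\to\infty$.
\end{proof}

\subsection{Choosing the messages}
The next proposition is the core of the paper. It provides a message for Alice that either opens the way to agreement or spends one of the budgets.

\begin{proposition}[Proof~\ref{app:tri}]\label{prop:tri}
Let $0<\alpha\le1/4$ and $\Delta>0$. For every prior $\mu$, there is $p\colon\X\to[0,1]$ with $\E_\mu p=\alpha$ such that, with $\mu':=\mu^{p,1}$, one of the following holds:
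\begin{itemize}
\item[(a)] there is $q\colon\Y\to[0,1]$ with $\E_{\mu'}q\ge\alpha/2$ and $D(\mu^{p,q})\le8\alpha\Delta$;
\item[(b)] there is $T\subseteq\Y$ with $\mu'(Y\in T)\ge1/8$ and $|\E_{\mu'}[f\mid Y\in T]-m(\mu)|\ge\Delta$;
\item[(c)] $\KL(\mu'_Y\|\mu_Y)\ge\alpha/7$.
\end{itemize}
\end{proposition}

\begin{example}
Let $X,Y$ be independent and uniform on a fine grid of $[0,1]$, and let $f=(X+Y)/2$. If each agent accepts on an interval of length $\alpha$, the disagreement drops to about $\alpha/4$. For general $f$, it is natural to accept on a \emph{slab}: the signals whose estimates lie between the quantiles $u$ and $u+\alpha$. Two difficulties appear. The slab of each agent changes the estimates of the other. Moreover, a slab may straddle a gap in the distribution of estimates, in which case it is wide.
\end{example}

Mutually consistent slabs turn out to be the critical points of a single function. The following lemma selects a critical point whose slabs are narrow.

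\begin{lemma}[Proof~\ref{app:cross}]\label{lem:cross}
Let $V$ be a finite-dimensional Euclidean space, and let $J$ be a symmetric operator on $V$ with $J^2=\mathrm{Id}$. For $u\in[u_0,u_1]$, let
\[
L_u(v)=\tfrac12\ip{Jv}{v}+R_u(v),
\]
where $(u,v)\mapsto R_u(v)$ is $C^1$ and $\nabla_vR$ is bounded. Then there is a pair $(u,v)$ with $\nabla L_u(v)=0$ such that one of the following holds:
\begin{itemize}
\item[(i)] $u=u_0$ and $L_u(v)\le0$;
\item[(ii)] $u=u_1$ and $L_u(v)\ge0$;
\item[(iii)] $L_u(v)=0$ and $\partial_uL_u(v)\le0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof sketch of Proposition~\ref{prop:tri}]
As $u$ goes from $1/4$ to $1/2$, we raise a reference level $c_u$ from $m(\mu)-\Delta$ to $m(\mu)+\Delta$. We build $L_u$ so that its critical points are consistent pairs of slabs, described by densities $g$ and $h$. At such a point, $L_u$ is essentially $\E[gh(f-c_u)]$, and
\[
\partial_uL_u=\frac{\text{total width of the two slabs}}{\alpha}-8\Delta\,\E[gh].
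\]
In case (iii) of Lemma~\ref{lem:cross}, the slabs are therefore narrow, which leads to (a). In cases (i) and (ii), a quarter of Bob's signals have estimates beyond $m(\mu)\mp\Delta$, which leads to (b). For independent signals, this completes the proof. Otherwise, Alice's message may make the relevant signals of Bob much less likely. But then~\eqref{eq:kl} gives (c).
\end{proof}

\paragraph{Protocol reaching agreement.}
A \emph{probe} at $\nu$ applies Proposition~\ref{prop:tri} to $\nu$, with one valid case fixed. Alice accepts with probability $p(X)$. If she refuses, the probe ends. If she accepts, Bob replies with one bit:
\begin{itemize}
\item in case (a), he accepts with probability $q(Y)$, and the agents stop if he does;
\item in case (b), he says whether $Y\in T$;
\item in case (c), he sends $0$.
\end{itemize}
Alice usually refuses, and her refusals need no reply. Algorithm~\ref{alg} therefore groups $\lceil1/\alpha\rceil$ probes into one round of $O(\log(1/\alpha))$ bits.

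\begin{algorithm}[t]
\caption{$\mathsf{Settle}(\mu,\alpha,\Delta)$}\label{alg}
\begin{algorithmic}[1]
\State $\nu\gets\mu$ and $n\gets\lceil1/\alpha\rceil$
\Loop
\State $\nu_1\gets\nu$
\For{$j=1,\dots,n$} \Comment{No communication}
\State $p_j\gets$ the function of the probe at $\nu_j$, and $\nu_{j+1}\gets\nu_j^{\,1-p_j,\,1}$
\EndFor
\State Alice tosses independent coins with success probabilities $p_1(X),\dots,p_n(X)$
\State Alice sends the index $j$ of her first success, or $j=0$ if there is none
\If{$j\ge1$}
\State Bob replies as in the probe at $\nu_j$
\If{this probe is in case (a) and Bob accepts} \textbf{stop}
\EndIf
\EndIf
\State $\nu\gets$ the current posterior
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:info}
For every prior $\mu$ and every $0<\eta\le1/16$, some protocol $\eta$-settles $\mu$ with expected length
\[
O\!\left(\Big(\frac{1+I(\mu)}{\eta}\Big)^{2/3}\log\frac1\eta\right).
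\]
The implied constant is absolute.
\end{theorem}
\begin{proof}
Let $B:=((1+I(\mu))/\eta)^{2/3}$ and $\alpha:=(\eta^2(1+I(\mu)))^{1/3}$. If $\alpha>1/4$, then $B=\alpha^2/\eta^2>\eta^{-2}/16$, and the claim follows from Theorem~\ref{thm:all}, which is proved independently. Otherwise, run Algorithm~\ref{alg} with $\Delta:=\eta/(8\alpha)$. When it stops, the disagreement is at most $8\alpha\Delta=\eta$. Define
\[
\Phi(\nu):=\frac{8\,U(\nu)}{\Delta^2}+\frac{7\,I(\nu)}{\alpha}+\frac2\alpha,
\]
and replace $\Phi$ by $0$ once the agents have stopped. By Lemma~\ref{lem:budget}, none of the three terms increases in expectation during a probe. Moreover, one of them decreases in expectation by at least $\alpha$:
\begin{itemize}
\item in case (a), the agents stop with probability at least $\alpha^2/2$;
\item in case (b), the mean moves by at least $\Delta$ with probability at least $\alpha/8$, so $U$ decreases by at least $\alpha\Delta^2/8$;
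\item in case (c), $I$ decreases by at least $\alpha^2/7$.
\end{itemize}
The transcript of a round is equivalent to that of its successive probes, and the $j$th probe is reached with probability $(1-\alpha)^{j-1}$. Hence a round decreases $\Phi$ in expectation by at least
\[
\sum_{j=1}^n(1-\alpha)^{j-1}\alpha=1-(1-\alpha)^n\ge\tfrac12 .
\]
A round has $k:=\lceil\log_2(n+1)\rceil+1$ bits at most, and $k=O(\log(1/\eta))$ since $\alpha\ge\eta^{2/3}$. Lemma~\ref{lem:potential} with $\Psi=2k\Phi$ bounds the expected length by
\[
2k\,\Phi(\mu)\le k\left(\frac{256\,\alpha^2}{\eta^2}+\frac{14\,(1+I(\mu))}{\alpha}\right)=270\,kB.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:env}
Suppose that $X$ and $Y$ are independent given a hidden environment $\theta$ with $k$ possible values. Then $\mu$ can be $\eta$-settled with expected length $O((\log(2k)/\eta)^{2/3}\log(1/\eta))$.
\end{corollary}
\begin{proof}
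By data processing, $I(X;Y)\le I(X;\theta)\le\ln k$.
\end{proof}

\begin{example}
An urn is chosen among $k$ compositions, and each agent privately draws from it with replacement. Corollary~\ref{cor:env} does not depend on the number of draws. The target $f$ may be any function of all the draws, so it does not suffice for the agents to exchange their beliefs about the urn.
\end{example}

\section{Agreement with arbitrary priors}\label{sec:all}
For arbitrary priors, case (c) may occur too often. We now use only the variance budget, and we let the agents accept with weights that range over many orders of magnitude. The saving is smaller, but it holds for all priors.

\begin{theorem}[Proof~\ref{app:all}]\label{thm:all}
For every prior $\mu$ and every $0<\eta\le1/16$, some protocol $\eta$-settles $\mu$ with expected length
\[
O\!\left(\frac{\log\log(1/\eta)}{\eta^2\log^2(1/\eta)}\right).
\]
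The implied constant is absolute.
\end{theorem}

The proof rests on two lemmas. The first one either spends variance cheaply or removes the outlying estimates.

\begin{lemma}[Proof~\ref{app:prune}]\label{lem:prune}
There is an absolute constant $C_0$ with the following property. Let $\Delta>0$, $0<\beta<1$ and $\lambda:=\lceil\log_2(2+1/\beta)\rceil$. For every prior $\mu$, with $m:=m(\mu)$, one of the following holds:
\begin{itemize}
\item[(a)] for some $k\ge1$, a protocol of at most $k$ bits has $\E\,(m(\nu)-m)^2\ge k\Delta^2/(C_0\log_2\lambda)$;
\item[(b)] there is a rectangle $S\times T$ of probability at least $1/2$ such that $\nu:=\mu(\cdot\mid S\times T)$ satisfies $\Prb_\nu(a_\nu>m+\Delta)\le2\beta$ and $\Prb_\nu(b_\nu<m-\Delta)\le2\beta$.
\end{itemize}
\end{lemma}

The second lemma shows that, without outliers, the disagreement can be brought below $\Delta$ by a factor of order $\ell$, with probability about $e^{-\ell}$.

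\begin{lemma}[Proof~\ref{app:game}]\label{lem:game}
Let $m\in[0,1]$, $0<\Delta\le1/2$, $\ell\ge2$ and $\kappa:=\Delta e^{-\ell}$. Suppose that $\Prb_\nu(a_\nu>m+\Delta)\le\kappa/4$ and $\Prb_\nu(b_\nu<m-\Delta)\le\kappa/4$. Then there are $p\colon\X\to[0,1]$ and $q\colon\Y\to[0,1]$ such that
\[
\E_\nu[pq]\ge\frac{\ell e^{-\ell}}4\qquad\text{and}\qquad D(\nu^{p,q})\le\frac{32\Delta}{\ell}.
\]
\end{lemma}
\begin{proof}[Proof sketch]
Consider the zero-sum game with payoff $\E[pq(f-c)]+\kappa\E\ln p-\kappa\E\ln q$. At a saddle point, the disagreement is $O(\kappa/\E[pq])$. As $c$ crosses an interval of length $4\Delta$, the value falls by at least $\kappa\ell$. Its slope is $-\E[pq]$, so $\E[pq]\ge\kappa\ell/(4\Delta)$ for some $c$.
\end{proof}

\paragraph{How to combine the lemmas.}
We take $\ell=\ln(1/\eta)$ and $\Delta$ of order $\eta\ell$. Each bit spent in case (a) of Lemma~\ref{lem:prune} uses variance of order $\Delta^2/\log\ell$, whereas the standard analysis guarantees only $\eta^2$. In case (b), two bits end the conversation with probability $\Omega(\eta)$. This gives Theorem~\ref{thm:all}. Together with Theorem~\ref{thm:info} and Lemma~\ref{lem:cut}, it yields the bounds announced in the introduction.

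\begin{corollary}\label{cor:main}
Fix $0<\delta<1$. For all $0<\eps\le1/16$, all $f$ and all $\mu$, some protocol achieves $(\eps,\delta)$-agreement with worst-case length
\[
O\!\left(\min\left\{\frac{\log\log(1/\eps)}{\eps^2\log^2(1/\eps)},\ \Big(\frac{1+I(\mu)}{\eps}\Big)^{2/3}\log\frac1\eps\right\}\right),
\]
where the implied constant depends only on $\delta$.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{Aar05} S.~Aaronson. The complexity of agreement. In \emph{STOC}, pages 634--643, 2005.
\bibitem{AC93} R.~Ahlswede and I.~Csisz\'ar. Common randomness in information theory and cryptography, part I: Secret sharing. \emph{IEEE Trans. Inform. Theory}, 39(4):1121--1132, 1993.
\bibitem{Aum76} R.~J. Aumann. Agreeing to disagree. \emph{Ann. Statist.}, 4(6):1236--1239, 1976.
\bibitem{BR26} B.~Bordais and J.-F. Raskin. Multi-environment MDPs with prior and universal semantics. arXiv:2602.10938, 2026.
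\bibitem{Cha91} M.~Chaperon. Lois de conservation et g\'eom\'etrie symplectique. \emph{C. R. Acad. Sci. Paris S\'er. I}, 312:345--348, 1991.
\bibitem{CCKNR20} K.~Chatterjee, M.~Chmel\'ik, D.~Karkhanis, P.~Novotn\'y and A.~Royer. Multiple-environment Markov decision processes: Efficient analysis and applications. In \emph{ICAPS}, 2020.
\bibitem{CGGR25} N.~Collina, S.~Goel, V.~Gupta and A.~Roth. Tractable agreement protocols. In \emph{STOC}, 2025.
\bibitem{Con78} C.~Conley. \emph{Isolated Invariant Sets and the Morse Index}. CBMS 38, AMS, 1978.
\bibitem{FNW23} R.~Frongillo, E.~Neyman and B.~Waggoner. Agreement implies accuracy for substitutable signals. In \emph{EC}, 2023.
\bibitem{GP82} J.~Geanakoplos and H.~Polemarchakis. We can't disagree forever. \emph{J. Econom. Theory}, 28(1):192--200, 1982.
\bibitem{KS23} Y.~Kong and G.~Schoenebeck. False consensus, information theory, and prediction markets. In \emph{ITCS}, 2023.
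\bibitem{New91} I.~Newman. Private vs.\ common random bits in communication complexity. \emph{Inform. Process. Lett.}, 39(2):67--71, 1991.
\bibitem{Nis93} N.~Nisan. The communication complexity of threshold gates. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, volume 1, pages 301--315, 1993.
\bibitem{Vit92} C.~Viterbo. Symplectic topology as the geometry of generating functions. \emph{Math. Ann.}, 292:685--710, 1992.
\end{thebibliography}

\appendix
\section{Complements on Section~\ref{sec:info}}

\subsection{Proof of Lemma~\ref{lem:budget}}\label{app:budget}
\begin{proof}
The identity for $U$ follows from $\E\,m(\nu)=m(\mu)$.

If Alice sends a bit $M$, then $M$ is independent of $Y$ given $X$. Hence
\[
I(X;Y)=I(M;Y)+I(X;Y\mid M).
\]
The symmetric identity holds for a bit sent by Bob. Applying these identities at each successive posterior shows that $I$ does not increase in expectation. The first bit decreases it by $I(M;Y)$. This is the average, over the values of $M$, of the relative entropy of the posterior law of $Y$ with respect to $\mu_Y$. It is therefore at least $\alpha\,\KL(\mu'_Y\|\mu_Y)$.

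For~\eqref{eq:kl}, use the variational inequality $\KL(\mu'_Y\|\mu_Y)\ge\E_{\mu'}\varphi-\ln\E_\mu e^\varphi$ with $\varphi=-q\ln2$. Since $2^{-q}\le1-q/2$ on $[0,1]$, we obtain
\[
\KL(\mu'_Y\|\mu_Y)\ge\tfrac12\E_\mu q-(\ln2)\,\E_{\mu'}q\ge\frac{1-\ln2}{2}\,\E_\mu q\ge\tfrac17\E_\mu q.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cross}}\label{app:cross}
\begin{proof}
Assume that no critical point satisfies (i) or (ii). Let $M$ bound $|\nabla_vR|$, and let $u(t):=\min(\max(t,u_0),u_1)$ for $t\in\R$. Fix $\Lambda>0$.

\emph{A bounded trajectory.} We claim that the equation
\begin{equation}\label{eq:flow}
v'(t)=\Lambda\,\nabla L_{u(t)}(v(t))
\end{equation}
has a solution on $\R$ with $|v(t)|\le2M$ for all $t$. Let $P_\pm$ be the projections on the eigenspaces of $J$ for $\pm1$. Given a continuous $v\colon\R\to V$, put $w(s):=\nabla R_{u(s)}(v(s))$ and
\[
(\mathcal Tv)(t):=\Lambda\int_{-\infty}^te^{-\Lambda(t-s)}P_-w(s)\,ds-\Lambda\int_t^{\infty}e^{\Lambda(t-s)}P_+w(s)\,ds .
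\]
Then $|\mathcal Tv|\le2M$ and $(\mathcal Tv)'=\Lambda(J\,\mathcal Tv+w)$. Thus $\mathcal T$ preserves the set of $3\Lambda M$-Lipschitz functions bounded by $2M$. For the topology of locally uniform convergence, this set is convex and compact, and $\mathcal T$ is continuous on it by dominated convergence. The Schauder--Tychonoff theorem gives a fixed point, which solves~\eqref{eq:flow}.

\emph{A change of sign.} The function $\psi(t):=L_{u(t)}(v(t))$ is continuous and bounded. For $t<u_0$, we have $\psi'(t)=\Lambda|\nabla L_{u_0}(v(t))|^2$, so $|\nabla L_{u_0}(v(t))|^2$ is integrable on $(-\infty,u_0)$. Hence there are $t_n\to-\infty$ such that $v(t_n)$ converges to a critical point $v^-$ of $L_{u_0}$. Since $\psi$ is non-decreasing on this half-line and (i) fails, $\psi(u_0)\ge L_{u_0}(v^-)>0$. In the same way, since (ii) fails, $\psi(u_1)<0$.

At the first zero $u_\Lambda\in(u_0,u_1)$ of $\psi$, we have $\psi'(u_\Lambda)\le0$. With $v_\Lambda:=v(u_\Lambda)$, this reads
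\[
L_{u_\Lambda}(v_\Lambda)=0,\qquad
\partial_uL_{u_\Lambda}(v_\Lambda)+\Lambda\,|\nabla L_{u_\Lambda}(v_\Lambda)|^2\le0 .
\]

\emph{The limit.} The points $(u_\Lambda,v_\Lambda)$ lie in the compact set $[u_0,u_1]\times\{|v|\le2M\}$, which does not depend on $\Lambda$. On this set $\partial_uL$ is bounded, so $|\nabla L_{u_\Lambda}(v_\Lambda)|^2=O(1/\Lambda)$. Any limit point as $\Lambda\to\infty$ is critical and satisfies (iii).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tri}}\label{app:tri}
Expectations are taken under $\mu$. Functions on $\X$ and on $\Y$ carry the inner products of $L^2(\mu_X)$ and $L^2(\mu_Y)$, and gradients refer to these inner products.

\subsubsection{Smoothed slabs}
Fix $\rho>0$, and let $N$ be a standard Gaussian variable independent of $(X,Y)$. For $\xi\colon\X\to\R$, the variable $W:=\xi(X)+\rho N$ has a smooth positive density. By the implicit function theorem, its $s$-quantile $t_s$ is a smooth function of $(s,\xi)\in(0,1)\times\R^\X$. For $u\in[1/4,1/2]$, the event $\mathcal S:=\{t_u\le W\le t_{u+\alpha}\}$ has probability $\alpha$. We define
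\[
A_u(\xi):=\E[W\mid\mathcal S],\qquad g(x):=\frac{\Prb(\mathcal S\mid X=x)}{\alpha},\qquad w_A:=t_{u+\alpha}-t_u .
\]

\begin{lemma}\label{lem:slab}
The function $(u,\xi)\mapsto A_u(\xi)$ is smooth, and:
\begin{enumerate}
\item $0\le g\le1/\alpha$ and $\E g=1$;
\item $\nabla A_u(\xi)=g$ and $\partial_uA_u(\xi)=w_A/\alpha$;
\item $|A_u(\xi)-\ip{g}{\xi}|\le\rho/\alpha$ and $\ip{g}{|\xi|}\le|A_u(\xi)|+w_A+\rho/\alpha$;
\item $\Prb(W\le A_u(\xi))\ge1/4$ and $\Prb(W\ge A_u(\xi))\ge1/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is immediate. Let $H_s(\xi):=\E[W\ind_{W\le t_s}]=s\,t_s-\E(t_s-W)_+$, which is smooth. The derivative of $t\mapsto st-\E(t-W)_+$ vanishes at $t_s$. Hence $\partial_sH_s=t_s$ and $\nabla H_s(x)=\Prb(W\le t_s\mid X=x)$. Since $A_u=(H_{u+\alpha}-H_u)/\alpha$, smoothness and item 2 follow.

We have $A_u(\xi)-\ip{g}{\xi}=\rho\,\E[N\ind_{\mathcal S}]/\alpha$ and $\E|N|\le1$. Moreover, $A_u(\xi)\in[t_u,t_{u+\alpha}]$, so on $\mathcal S$ we have $|\xi(X)|\le|A_u(\xi)|+w_A+\rho|N|$. This proves item 3. Item 4 follows from $u\ge1/4$ and $u+\alpha\le3/4$.
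\end{proof}

For $\zeta\colon\Y\to\R$, we define $B_u(\zeta)$ and the width $w_B$ in the same way, using $\zeta(Y)+\rho N$.

\subsubsection{Proof of the proposition}
\begin{proof}
Let $m:=m(\mu)$ and $c_u:=m+(8u-3)\Delta$, so that $c_{1/4}=m-\Delta$ and $c_{1/2}=m+\Delta$. Consider the operator $K_u$ and its adjoint:
\[
K_uh:=\E[h(f-c_u)\mid X],\qquad K_u^*g=\E[g(f-c_u)\mid Y].
\]
For $h,\zeta\colon\Y\to\R$ and $u\in[1/4,1/2]$, let
\[
L_u(h,\zeta):=-\ip{h}{\zeta}+A_u(K_uh)+B_u(\zeta).
\]
Lemma~\ref{lem:cross} applies with $J(h,\zeta)=(-\zeta,-h)$. Indeed, the last two terms are smooth and have a bounded gradient, by items 1 and 2 of Lemma~\ref{lem:slab}.

\emph{Critical points.} Put $\xi:=K_uh$ and $g:=\nabla A_u(\xi)$. At a critical point,
\[
\zeta=K_u^*g\qquad\text{and}\qquad h=\nabla B_u(\zeta).
\]
Thus $g$ and $h$ take values in $[0,1/\alpha]$ and have mean $1$. Let
\[
G:=\E[gh(f-c_u)]=\ip{g}{\xi}=\ip{h}{\zeta}.
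\]
Then $L_u=A_u(\xi)+B_u(\zeta)-G$. By item 3 of Lemma~\ref{lem:slab}, both $A_u(\xi)$ and $B_u(\zeta)$ are within $\rho/\alpha$ of $G$. Therefore
\begin{equation}\label{eq:value}
|L_u-A_u(\xi)|\le\rho/\alpha,\qquad|L_u-B_u(\zeta)|\le\rho/\alpha,\qquad|L_u-G|\le2\rho/\alpha .
\end{equation}
Since $\partial_uK_uh=-8\Delta\,\E[h\mid X]$, item 2 gives
\begin{equation}\label{eq:slope}
\partial_uL_u=\frac{w_A+w_B}{\alpha}-8\Delta\,\E[gh].
\end{equation}

\emph{Removing the noise.} Apply Lemma~\ref{lem:cross} along a sequence $\rho\to0$. After extracting a subsequence, the same case occurs for every $\rho$, and $(u,g,h)$ converges. Then $\xi=K_uh$ and $\zeta=K_u^*g$ converge too. We keep the same letters for the limits, and we let $p:=\alpha g$. Thus $0\le p\le1$, $\E p=\alpha$, and $\mu'=g\mu$.

\emph{Cases (i) and (ii).} In case (i), we have $u=1/4$, and~\eqref{eq:value} gives $B_u(\zeta)\le\rho/\alpha$ before the limit. By item 4 of Lemma~\ref{lem:slab}, $\Prb(\zeta(Y)+\rho N\le\rho/\alpha)\ge1/4$. In the limit, the set $T:=\{\zeta\le0\}$ satisfies
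\[
\mu(Y\in T)\ge1/4,\qquad\E_{\mu'}[\ind_T(Y)(f-m+\Delta)]=\E[\ind_T\,\zeta]\le0 .
\]
In case (ii), the same argument shows that $T:=\{\zeta\ge0\}$ satisfies $\mu(Y\in T)\ge1/4$ and $\E_{\mu'}[\ind_T(Y)(f-m-\Delta)]\ge0$. In both cases, (b) holds if $\mu'(Y\in T)\ge1/8$. Otherwise, \eqref{eq:kl} applied to $\ind_T$ gives $\KL(\mu'_Y\|\mu_Y)\ge1/28\ge\alpha/7$, which is (c).

\emph{Case (iii).} Before the limit, \eqref{eq:value} gives $|A_u(\xi)|,|B_u(\zeta)|\le\rho/\alpha$ and $|G|\le2\rho/\alpha$. By item 3 of Lemma~\ref{lem:slab} and by~\eqref{eq:slope},
\[
\ip{g}{|\xi|}+\ip{h}{|\zeta|}\le w_A+w_B+4\rho/\alpha\le8\alpha\Delta\,\E[gh]+4\rho/\alpha .
\]
In the limit, with $Z:=\E[gh]$, we obtain
\[
G=0\qquad\text{and}\qquad\ip{g}{|\xi|}+\ip{h}{|\zeta|}\le8\alpha\Delta Z .
\]
Let $q:=\alpha h$, so that $0\le q\le1$, $\E_\mu q=\alpha$ and $\E_{\mu'}q=\alpha Z$. If $Z<1/2$, then~\eqref{eq:kl} gives (c). If $Z\ge1/2$, we apply~\eqref{eq:bayes} to $\mu^{p,q}=\mu^{g,h}$ with $c=c_u$. It gives $m(\mu^{p,q})=c_u$ and $D(\mu^{p,q})\le8\alpha\Delta$, so (a) holds.
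\end{proof}

\section{Complements on Section~\ref{sec:all}}

\subsection{Proof of Lemma~\ref{lem:prune}}\label{app:prune}
We use the following result of Nisan~\cite{Nis93}, with private coins by Newman's theorem~\cite{New91}. Two $\lambda$-bit integers, one held by each agent, can be compared using $O(\log(\lambda/\theta))$ bits, with error probability at most $\theta$ on every input.

\begin{proof}
Start with $S=\X$ and $T=\Y$, and repeat the following step. Let
\[
S^+:=\{x\in S:\E[f\mid X=x,\,Y\in T]>m+\Delta\},\qquad
T^-:=\{y\in T:\E[f\mid X\in S,\,Y=y]<m-\Delta\},
\]
where signals for which the condition has probability zero are not included. If $\mu(S^+\times T)\ge\beta$, remove $S^+$ from $S$. Otherwise, if $\mu(S\times T^-)\ge\beta$, remove $T^-$ from $T$. Otherwise, stop. There are at most $1/\beta$ removals. If the final rectangle has probability at least $1/2$, the stopping rule gives (b). Assume that it does not.

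Let $i(X)$ and $j(Y)$ be the steps at which $X$ and $Y$ are removed, with value $\infty$ for a signal that is never removed. Each can be encoded, preserving order, as a $\lambda$-bit integer. Define $s:=1$ if $i<j$, $s:=-1$ if $j<i$, and $s:=0$ if $i=j$, which happens only when both are infinite. The event $\{\min(i,j)=t\}$ is the rectangle removed at step $t$. On it, $s$ is constant and $s(f-m)$ has conditional mean at least $\Delta$. Hence
\begin{equation}\label{eq:sign}
\E[s(f-m)]\ge\Delta/2 .
\end{equation}

Let $F:=\E[f\mid i,j]$. If $\E(F-m)^2\ge\lambda\Delta^2$, the agents announce $i$ and $j$. This takes $2\lambda$ bits and gives (a).

Otherwise, each agent says whether its index is infinite. If both are, let $\tilde s:=0$. If not, they compare $i$ and $j$ with error at most $\theta:=1/(8\lambda)$, and $\tilde s\in\{-1,1\}$ is the announced result. This takes $O(\log\lambda)$ bits. Given $(i,j)$, the transcript is independent of $(X,Y)$, and $\tilde s\ne s$ with probability at most $\theta$. Therefore
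\[
|\E[(\tilde s-s)(f-m)]|=|\E[(\tilde s-s)(F-m)]|\le2\theta\,\E|F-m|\le2\theta\sqrt\lambda\,\Delta\le\Delta/4 .
\]
Since $\tilde s$ is a function of the transcript, \eqref{eq:sign} yields $\E[\tilde s\,(m(\nu)-m)]\ge\Delta/4$. By the Cauchy--Schwarz inequality, $\E(m(\nu)-m)^2\ge\Delta^2/16$. This gives (a) for a suitable $C_0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:game}}\label{app:game}
\begin{proof}
Expectations are taken under $\nu$. Let $c_\pm:=m\pm2\Delta$. For $c\in[c_-,c_+]$, we have $|f-c|\le2$. For functions $p,q$ with values in $[\kappa/2,1]$, define
\[
\Gamma_c(p,q):=\E[pq(f-c)]+\kappa\,\E\ln p-\kappa\,\E\ln q .
\]
This function is continuous, concave in $p$ and convex in $q$. It therefore has a saddle point, with $p$ maximizing and $q$ minimizing. Let $V(c)$ be its value.

\emph{Disagreement at a saddle point.} Let $\xi,\zeta,Z$ be as in~\eqref{eq:bayes}. The maximizer of $z\mapsto z\xi(x)+\kappa\ln z$ on $(0,1]$ is $1$ if $\xi(x)\ge-\kappa$, and $\kappa/|\xi(x)|$ otherwise. It lies in $[\kappa/2,1]$ because $|\xi|\le2$, so it equals $p(x)$. Hence $p\xi\ge-\kappa$ everywhere. Symmetrically, $q\zeta\le\kappa$ everywhere. The common value $\E[p\xi]=\E[q\zeta]$ thus lies in $[-\kappa,\kappa]$, and
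\[
\E[p|\xi|]=\E[p\xi]+2\,\E[(-p\xi)_+]\le3\kappa .
\]
Likewise, $\E[q|\zeta|]\le3\kappa$. By~\eqref{eq:bayes} and the triangle inequality,
\begin{equation}\label{eq:saddle}
D(\nu^{p,q})\le\frac{3\kappa+3\kappa+2\kappa}{Z}=\frac{8\kappa}{Z}.
\end{equation}

\emph{Values at the endpoints.} Taking $p=1$ gives
\[
V(c_-)\ge\E\Big[\inf_{0<z\le1}\big(z\,(b_\nu(Y)-c_-)-\kappa\ln z\big)\Big].
\]
If $b_\nu(y)\ge m-\Delta$, then $b_\nu(y)-c_-\ge\Delta$, and the infimum is at least $\kappa\ln(\Delta/\kappa)=\kappa\ell$. For the other signals, whose probability is at most $\kappa/4$, it is at least $-2$. Since $\kappa\le1$ and $\ell\ge2$,
\[
V(c_-)\ge(1-\kappa/4)\,\kappa\ell-\kappa/2\ge\kappa\ell/2 .
\]
Taking $q=1$ gives $V(c_+)\le-\kappa\ell/2$ in the same way.

\emph{A saddle point with large $Z$.} Let $\sigma:=\kappa\ell/(4\Delta)=\ell e^{-\ell}/4$, so that $V(c_-)-V(c_+)\ge\sigma(c_+-c_-)$. Repeated bisection gives nested intervals $[c_n,c_n']$, shrinking to a point $c$, with $V(c_n)-V(c_n')\ge\sigma(c_n'-c_n)$. Let $p_n$ be optimal for the maximizer in $\Gamma_{c_n}$, and let $q_n$ be optimal for the minimizer in $\Gamma_{c_n'}$. Then
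\[
V(c_n)-V(c_n')\le\Gamma_{c_n}(p_n,q_n)-\Gamma_{c_n'}(p_n,q_n)=(c_n'-c_n)\,\E[p_nq_n],
\]
so $\E[p_nq_n]\ge\sigma$. Let $(p,q)$ be a limit point of $(p_n,q_n)$. By continuity, $p$ and $q$ are both optimal in $\Gamma_c$, so they form a saddle point. It has $Z\ge\sigma$, and~\eqref{eq:saddle} gives $D(\nu^{p,q})\le8\kappa/\sigma=32\Delta/\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}\label{app:all}
\begin{proof}
Let
\[
\ell:=\ln(1/\eta)\ge2,\qquad\Delta:=\eta\ell/32\le1/2,\qquad\kappa:=\Delta e^{-\ell}=\eta\Delta,\qquad\beta:=\kappa/8 .
\]
The parameter $\lambda$ of Lemma~\ref{lem:prune} is then $O(\log(1/\eta))$. At each round, the agents apply that lemma to the current posterior.

In case (a), they run the given protocol of at most $k$ bits and continue. By Lemma~\ref{lem:budget}, $U$ decreases in expectation by at least $k\Delta^2/(C_0\log_2\lambda)$.

In case (b), we have $2\beta=\kappa/4$, so Lemma~\ref{lem:game} applies to the posterior conditioned on $S\times T$. Let $p,q$ be the functions it provides. Alice accepts with probability $p(X)\ind_S(X)$, Bob accepts with probability $q(Y)\ind_T(Y)$, and they stop if both accept. This round has two bits. It stops with probability at least $\frac12\cdot\ell\eta/4\ge\eta/4$, and the disagreement is then at most $32\Delta/\ell=\eta$. By Lemma~\ref{lem:budget}, $U$ does not increase in expectation.

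In both cases, the hypothesis of Lemma~\ref{lem:potential} holds for
\[
\Psi(\nu):=\frac{C_0\log_2\lambda}{\Delta^2}\,U(\nu)+\frac8\eta .
\]
The expected length is therefore at most
\[
\frac{C_0\log_2\lambda}{4\Delta^2}+\frac8\eta=O\!\left(\frac{\log\log(1/\eta)}{\eta^2\log^2(1/\eta)}\right).\qedhere
\]
\end{proof}

\end{document}
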